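\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A cube law for hexagons with a core and satellites]{A cube law for lozenge tilings of hexagons\\ with a core and satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Fischer considered a hexagon from which a central triangle, the `\emph{core}', and three congruent triangles, the `\emph{satellites}', have been removed. They conjectured that its number of lozenge tilings is an explicit product times the cube of its number of cyclically symmetric tilings (\emph{Ann. Inst. Henri Poincar\'e D, 2023}). In this paper we prove the conjecture, which establishes the product formula for these regions. We show moreover that the same `cube law' holds for any number of satellites on the three symmetry axes, subject to a condition on their parities and orientations, even though the tiling numbers themselves can then have large prime factors. We obtain similar laws for vertically symmetric and centrally symmetric tilings. The proof compares two members of a one-parameter deformation of the cochain complex of the region.
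\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The enumeration of lozenge tilings goes back to MacMahon's theorem on boxed plane partitions \cite{Mac}. In the language of tilings, it says that the hexagon with side-lengths $a,b,c,a,b,c$ on the triangular lattice has
\begin{equation}\label{mac}
\prod_{i=1}^{a}\prod_{j=1}^{b}\prod_{k=1}^{c}\frac{i+j+k-1}{i+j+k-2}
\end{equation}
tilings. A \emph{lozenge} consists of two unit triangles with a common side, and a \emph{tiling} of a region is a partition of its unit triangles into lozenges. We write $\M(R)$ for the number of tilings of $R$, and $\M_r(R)$ for the number of those invariant under rotation by $120^\circ$.

Much later work asks which triangles can be cut out of the hexagon, as \emph{holes} in its interior or as \emph{dents} on its boundary, without losing the product formula. Two problems on Propp's list \cite{Propp} started this line of research. Eisenk\"olbl \cite{Eis} treated three unit dents, and Ciucu, Eisenk\"olbl, Krattenthaler and Zare \cite{CEKZ} a central triangular hole of any size. The central hole was enlarged to a `shamrock' by Ciucu and Krattenthaler \cite{CK13} and to a `fern' by Ciucu \cite{CiuFern}. Lai \cite{Lai} combined the central fern with two ferns attached to the boundary. In these regions the interior holes form a single cluster. Separated holes along one symmetry axis were handled by Ciucu \cite{CiuPP}, and Byun \cite{Byun} found ratios of tiling numbers for holes along three lattice lines.

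One family with separated, non-collinear holes has resisted these methods. As recounted in \cite{CF}, Ciucu noticed in 1999 that a hexagon with three symmetrically placed triangular holes seems always to have a tiling number with small prime factors only. In 2010 he found that this persists when a fourth hole is added at the center. Lai and Rohatgi \cite{LR} obtained product formulas for $\M_r$ for these regions, using Ciucu's factorization theorem \cite{Ciu97} and Kuo condensation \cite{Kuo}. Ciucu and Fischer \cite{CF} then conjectured an explicit product for $\M/\M_r^3$, and hence for $\M$. They gave a new proof in the case of empty satellites, checked a leading coefficient for satellites of even size, and announced a sequel on the general case. To our knowledge no proof has appeared.

In this paper we prove their conjecture as a special case of a much more general identity. We allow \emph{any number} of satellites along the three symmetry axes, on both sides of the core. The satellites on one axis may have different sizes, some may point the opposite way to the core, and the outermost ones may be dents. For all the regions $R$ in this class, Theorem \ref{main} states that
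\[
\M(R)=\rho(R)^2\,\M_r(R)^3,
\]
where $\rho(R)$ is a simple product read off from one axis. In general neither $\M(R)$ nor $\M_r(R)$ factors into small primes, and our proof evaluates neither of them. Besides the conjecture, we obtain the enumeration of a second family of hexagons with four holes, a formula by two small determinants for any number of even satellites, and two further identities between symmetry classes. The closest earlier identities of the last kind are those of Ciucu and Krattenthaler \cite{CK17} and Ciucu \cite{CiuFour}, which concern holes along a single axis.

The rest of the paper has four sections. Section \ref{sec:statement} defines the regions and states the results. The cube law is proved in Section \ref{sec:proof}, and the other theorems in Section \ref{sec:others}. Section \ref{sec:remarks} contains some remarks and questions.

\section{Precise statements of the main results}\label{sec:statement}

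\subsection{The conjecture of Ciucu and Fischer}

We draw the lattice with one family of lines horizontal, and call the strip between two consecutive horizontal lines a \emph{row}. A lattice triangle is \emph{even} or \emph{odd} according to its side-length. Throughout, $H$ is the hexagon with side-lengths
\[
n,\ n+m,\ n,\ n+m,\ n,\ n+m,
\]
listed clockwise from the north side. Its center is $O$, and its vertical symmetry axis is $\ell$. The reflection in $\ell$ and the rotation by $120^\circ$ about $O$ generate a group $G\cong S_3$, whose three mirrors we call the \emph{axes}.

Let $n,a,b,k$ be nonnegative integers with $a$ even and $2k\le n$, and put $m=a+3b$. Remove from $H$ the up-pointing triangle of side $a$ centered at $O$. Remove also the up-pointing triangle of side $b$ whose apex lies on $\ell$, $2k$ rows below the base of the first triangle, together with its two rotated copies. The remaining region is denoted by $S_{n,a,b,k}$.

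\begin{con}[Ciucu--Fischer {\cite[Conjecture 1]{CF}}]\label{CFcon}
We have
\[
\frac{\M(S_{n,a,b,k})}{\M(S_{n,a,b,0})}
=\left[\frac{\M_r(S_{n,a,b,k})}{\M_r(S_{n,a,b,0})}\right]^3
\left[\prod_{i=1}^k\frac{(a+6i-4)(a+3b+6i-2)}{(a+6i-2)(a+3b+6i-4)}\right]^2 .
\]
\end{con}

\subsection{Admissible regions and the cube law}

Let $n$ and $n+m$ be positive; $m$ may be negative. We remove from $H$ a $G$-invariant family of lattice triangles, all of which we call holes. One of them, the \emph{core}, is up-pointing, is centered at $O$, and has side $a\ge 0$. If $a=0$, the core is the point $O$ and nothing is removed there. Every other hole is symmetric about one of the axes and is called a \emph{satellite}. The remaining region $R$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The holes are pairwise disjoint as closed sets. They do not meet the boundary of $H$, except that an up-pointing satellite on $\ell$ may have its base on the south side. In that case it and its two rotated copies are \emph{dents}.
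\item[(A2)] $R$ has equally many up-pointing and down-pointing unit triangles.
\item[(A3)] Among the holes on $\ell$, the core included, at most one is odd. If none is odd, they all point up. If one is odd, it may point either way, the holes above it point up, and the holes below it point down.
\end{enumerate}
Condition (A3) is the one that Ciucu imposed in \cite{CiuPP} on holes along a single axis. By `the odd hole' we always mean the one on $\ell$. Since the core points up, the odd hole is the core or lies below it.

The number of unit triangles of $R$ bisected by $\ell$ is even, by (A2) and symmetry. List them from top to bottom as $t_1,t_2,\dots,t_{2w}$. Let $d(t)$ be the distance from $O$ to the center of $t$, measured in \emph{thirds of a row}; it is a positive integer. Let $L$ be the number of rows between the base of the core and the horizontal side of the odd hole. If there is no odd hole, we use the south side of $H$ instead. Put
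\begin{equation}\label{defP}
P(x,j):=\prod_{i=0}^{j-1}\frac{x+3i+1}{x+3i+2}
\end{equation}
and
\begin{equation}\label{defrho}
\rho(R):=P(a,L)\left(\prod_{i=1}^{w}\frac{d(t_{2i-1})}{d(t_{2i})}\right)^{(-1)^n}.
\end{equation}

\begin{thm}[Cube law]\label{main}
For every admissible region $R$,
\begin{equation}\label{cubeeq}
\M(R)=\rho(R)^2\,\M_r(R)^3 .
\end{equation}
\end{thm}

For example, take the hexagon with side-lengths $2,5,2,5,2,5$ and a unit dent in the middle of each long side. The numbers $d(t_i)$ are $10,8,4,2,2,4$, and $a=0$, $L=3$. Hence $\rho=7/16$. The known values $\M=6272$ \cite{Eis} and $\M_r=32$ \cite{LR} satisfy (\ref{cubeeq}).

\subsection{Hexagons with four holes}

There is a second family with four holes in \cite{LR,CF}, in which the satellites point away from the core. We parametrize it as follows. Let $n,a,b,k$ be nonnegative integers with $b$ even and $2k<n$, and put $m=a+3b$. The region $S'_{n,a,b,k}$ has a core of side $a$ and three up-pointing satellites of side $b$. The base of the satellite on $\ell$ lies $b+2k$ rows above the apex of the core. Write $\nu=\lfloor n/2\rfloor$ and
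\[
Q(n,m):=P(m+3\nu,\,n-\nu)\left(\frac{m+6\nu+2}{2m+6\nu+2}\right)^{n-2\nu}.
\]

\begin{thm}\label{four}
With $m=a+3b$, we have
\begin{align}
\M(S_{n,a,b,k})&=\Big[P\big(\tfrac a2,k\big)\,P\big(\tfrac m2+3k,\nu-k\big)\,Q(n,m)\Big]^2\,\M_r(S_{n,a,b,k})^3,\label{four1}\\
\M(S'_{n,a,b,k})&=\Big[P\big(\tfrac a2,\nu+\tfrac b2\big)\,P\big(a+\tfrac{3b}2+3k,\tfrac b2\big)\,Q(n,m)\Big]^2\,\M_r(S'_{n,a,b,k})^3.\label{four2}
\end{align}
In particular, Conjecture \ref{CFcon} is true.
\end{thm}

Lai and Rohatgi \cite[Theorems 2.1 and 2.2]{LR} expressed $\M_r$ as an explicit product for both families. So the total number of tilings is an explicit product for both families as well. The consequences that Ciucu and Fischer derived from their conjecture now hold unconditionally. These include the asymptotics of the correlation of the four holes, and the product formula for a hexagon with a triad of bowties \cite[Theorems 2 and 3]{CF}.

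\subsection{Any number of even satellites}

Suppose that $R$ is admissible, and that $n$ and all the holes are even. Extend the northeast and northwest sides of $H$ until they meet, so that a triangle of side $n$ appears on top of $H$. The down-pointing unit triangles of the lattice bisected by $\ell$ have their centers $\frac23(a+1+3j)$ rows above $O$, for $j\in\Z$. Let $\mathcal J$ be the set of those $j$ for which this unit triangle lies in a satellite or in the added triangle, and let $N=|\mathcal J|$.

\begin{thm}\label{detthm}
Under these assumptions,
\[
\M_r(R)=\frac{\prod_{j\in\mathcal J}|a+2+3j|}{\prod_{i=0}^{N-1}\left(\frac a2+1+3i\right)}\,
\left|\det\left[\binom{\frac a2+i+j}{\frac a2+3i}\right]\,
\det\left[\binom{\frac a2+i+j}{\frac a2+3i+1}\right]\right|,
\]
where $0\le i<N$ and $j\in\mathcal J$ in both determinants. Here $\binom xi=x(x-1)\cdots(x-i+1)/i!$ for all integers $x$.
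\end{thm}

Together with Theorem \ref{main}, this determines $\M(R)$. For instance, let $n=4$, $m=12$ and $a=0$. Place on $\ell$ a dent of side $2$, and a satellite of side $2$ whose base is six rows above $O$. Then $\mathcal J=\{-4,3,6,7\}$, the two determinants are $\pm5698$ and $\pm3124$, and $\rho=133/460$. We find
\[
\M_r=2^3\cdot5\cdot11^3\cdot23\cdot37\cdot71,\qquad
\M=2^5\cdot5\cdot7^2\cdot11^9\cdot19^2\cdot23\cdot37^3\cdot71^3 .
\]
The hexagon is only $20$ rows high, so these numbers are not products of small factors like (\ref{mac}).

\subsection{Other symmetry classes}

Let $\M_{|}$ count the tilings symmetric about $\ell$, and let $\M_{r,|}$ count the $G$-invariant tilings.

\begin{thm}\label{vertical}
If $R$ is admissible, and $n$ and all the holes are even, then
\[
\M_{|}(R)=\rho(R)\,\M_r(R)\,\M_{r,|}(R).
\]
\end{thm}

Our last result is a cube law for centrally symmetric tilings. Let $H$ be regular, of even side $n$. Remove from its interior pairwise disjoint even lattice triangles that avoid $O$, each symmetric about an axis and pointing away from $O$. Assume that the remaining region $R$ is invariant under rotation by $60^\circ$. The part of $\ell$ above $O$ runs through $n/2$ vertical lozenges of $H$, which we number $1,2,\dots,n/2$ starting from $O$. Let $\mathcal I$ be the set of labels of those contained in $R$. Let $\M_\odot$ and $\M_{r,\odot}$ count the tilings invariant under rotation by $180^\circ$ and by $60^\circ$, respectively.

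\begin{thm}\label{central}
For every such region,
\[
\M_\odot(R)=\M_{r,\odot}(R)^3\,\prod_{i\in\mathcal I}\left(\frac{3i-1}{3i-2}\right)^2 .
\]
\end{thm}

\section{Proof of the cube law}\label{sec:proof}

\subsection{Organization of the proof}

We first write $\M(R)$ as the determinant of an operator $K$, following Kasteleyn \cite{Kas}, and split $K$ according to the three irreducible representations of $G$. This use of symmetry is due to Jockusch \cite{Joc} and Kuperberg \cite{Kup}. It reduces Theorem \ref{main} to a relation between three determinants.

To prove that relation, we construct a three-term complex depending on a real parameter $\mu$. At $\mu=0$ and at $\mu=1$ its maps can be expressed through $K$, in two different ways. For irrational $\mu$ it is, up to Gamma factors, a cochain complex that computes the cohomology of one sixth of the region relative to a boundary arc. It is therefore exact, and its torsion (in the sense of \cite{Mil}) is a product of Gamma factors, almost all of which cancel. The complex was suggested by the de Rham complex twisted by a power of $x+y+z$. It is known that complexes of that kind have Gamma products as determinants \cite{LS}, but we use no result from that theory.

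Subsections \ref{sub:cover} and \ref{sub:kast} set up the determinants. The complex is studied in Subsections \ref{sub:exact}--\ref{sub:deform}, and the proof is completed in Subsection \ref{sub:main}. Throughout, $R$ is admissible. For a linear map $T$ between Euclidean spaces of the same dimension, $\Det T$ denotes the absolute value of its determinant in orthonormal bases.

\subsection{Coordinates and a double cover}\label{sub:cover}

Identify the plane with
\[
E=\{v\in\mathbb R^3: v_1+v_2+v_3=0\},
\]
so that $O=0$, the group $G$ permutes the coordinates, and $v_1$ is the height above $O$ in rows. Then $\ell=\{v_2=v_3\}$, and the base of the core has height $-a/3$. Put
\[
e_1=(\tfrac23,-\tfrac13,-\tfrac13),\qquad e_2=(-\tfrac13,\tfrac23,-\tfrac13),\qquad e_3=(-\tfrac13,-\tfrac13,\tfrac23),
\]
with indices read modulo $3$. We scale and orient the Euclidean plane $E$ so that its area form satisfies $e_i\wedge e_{i+1}=1$.

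We identify each unit triangle with its center. A down-pointing unit triangle $v$ has vertices $v-e_i$, and its neighbor across the side opposite to $v-e_i$ is $v+e_i$. Let $D$ and $U$ be the sets of down-pointing and up-pointing unit triangles of $R$.

Let $X$ be the simplicial complex obtained from $H$ by deleting the interiors of the holes. In particular, the side of a dent on the boundary of $H$ is kept. For $x\in\ell\cap X$, put $\eps(x)=-1$ if $x$ is the lowest point of the odd hole on $\ell$ or lies below that point, and $\eps(x)=1$ otherwise. Extend $\eps$ to the other two axes by rotation.

The axes cut $X$ into six closed \emph{wedges}. Take two copies of each wedge and glue them along the axes, keeping the two sheets where $\eps=1$ and exchanging them where $\eps=-1$. We obtain a double cover $\widetilde X$ of $X$. (If $a=0$, then $\eps=1$ near $O$, so there is no branching.) A loop around a satellite crosses the axes twice, and a loop around the core crosses them six times. In both cases, the loop exchanges the sheets exactly when the hole has odd side.

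The group $G$ acts on $\widetilde X$ by permuting the wedges within each sheet. The reflection in $\ell$ fixes the two points over $x\in\ell$ if $\eps(x)=1$, and exchanges them if $\eps(x)=-1$.

A function on $\widetilde X$ is \emph{odd} if it changes sign when the sheets are exchanged. For a finite $G$-invariant set $Z\subset X$, let $F(Z)$ be the space of odd real functions on the preimage of $Z$, extended by zero elsewhere. Its inner product is $\sum_{z\in Z}f(z)f'(z)$. Let $F_+(Z)$ and $F_-(Z)$ be the subspaces on which $G$ acts trivially and by the sign character, and put
\[
F_E(Z):=(F(Z)\otimes E)^G .
\]
An orbit of six points contributes one dimension to each of $F_+(Z)$ and $F_-(Z)$. The orbit of a point $x\in\ell$ contributes one dimension to $F_+(Z)$ only if $\eps(x)=1$, and to $F_-(Z)$ only if $\eps(x)=-1$.

For a unit triangle $t$ of $R$ on $\ell$, set $\chi(t)=\eps(t)$ if $t\in U$, and $\chi(t)=-\eps(t)$ if $t\in D$.

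\begin{lem}\label{balance}
We have $\chi(t_i)=(-1)^{n+i-1}$. Consequently $\sum_i\chi(t_i)=0$, and $F(D)$ and $F(U)$ are isomorphic representations of $G$.
\end{lem}

\begin{proof}
The triangle $t_1$ points up if and only if $n$ is even. Along $\ell$ the orientation alternates from row to row. An even hole covers an even number of rows and does not change $\eps$. The odd hole covers an odd number of rows and changes $\eps$. So $\chi$ alternates, and its $2w$ values sum to zero. This says that a reflection has the same trace on $F(D)$ and on $F(U)$. The identity has the same trace by (A2), and a rotation of order $3$ has trace zero on both.
\end{proof}

\subsection{Kasteleyn determinants}\label{sub:kast}

Define $K:F(D)\to F(U)$ by
\begin{equation}\label{defK}
(Kf)(x)=\sum_{i=1}^3f(x-e_i).
\end{equation}
Here and in similar formulas, a step from $x$ to $x-e_i$ is taken along the lift of the segment to $\widetilde X$. The map $K$ commutes with $G$, so it induces maps $K_+$, $K_-$ and $K_E$ between the corresponding spaces $F_+$, $F_-$ and $F_E$. All of them are square by Lemma \ref{balance}. The irreducible representations of $G$ are the trivial one, the sign, and $E$. Hence
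\begin{equation}\label{split}
\Det K=\Det K_+\,\Det K_-\,(\Det K_E)^2 .
\end{equation}
The restriction of $K$ to rotation-invariant functions is $K_+\oplus K_-$.

\begin{lem}\label{kast}
We have $\M(R)=\Det K$ and $\M_r(R)=\Det K_+\,\Det K_-$.
\end{lem}

\begin{proof}
Consider a simple cycle of length $2j$ in the hexagonal lattice dual to the triangular lattice. If it encloses $f$ faces, then it encloses $3f-j$ edges. By Euler's formula it encloses $1+2f-j$ vertices. Thus
\begin{equation}\label{parity}
\text{the number of unit triangles enclosed by the cycle is }\equiv j-1\pmod 2 .
\end{equation}

Choose one lift of each unit triangle. Then $K$ becomes a signed adjacency matrix, and the nonzero terms of its determinant correspond to the tilings. One can pass between any two tilings by successively switching the lozenges along disjoint cycles. A switch along a cycle of length $2j$ multiplies the sign of the permutation by $(-1)^{j-1}$. It multiplies the product of the entries by $(-1)^o$, where $o$ is the number of enclosed holes of odd side. The enclosed unit triangles of $R$ are matched among themselves, and a hole of side $s$ consists of $s^2$ unit triangles. So $o\equiv j-1\pmod 2$ by (\ref{parity}), and all terms have the same sign.

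Now choose the lifts compatibly with the rotation, and expand the determinant of $K$ on rotation-invariant functions. Its terms correspond to the rotation-invariant tilings. Identify each of $D$ and $U$ with $\{1,\dots,|D|/3\}\times\Z/3$. An invariant tiling is a bijection $(i,j)\mapsto(\sigma(i),j+k_i)$, and its sign is $(\operatorname{sgn}\sigma)^3$. Its term in the full determinant is therefore the cube of its term in the smaller one. Hence the latter terms have a common sign as well.
\end{proof}

By (\ref{split}) and Lemma \ref{kast}, Theorem \ref{main} will follow from the identity
\begin{equation}\label{goal}
\Det K_E=\rho(R)\,\Det K_+\,\Det K_- .
\end{equation}

\subsection{An exact sequence of cochains}\label{sub:exact}

Let $Y\subset X$ be the union of the south, northeast and northwest sides of $H$ and of the boundaries of the down-pointing holes. Let $V$ be the set of vertices of $X$ outside $Y$. Each lattice edge is a side of exactly one down-pointing unit triangle. For an edge of $X$, that triangle fails to be in $R$ exactly when it is outside $H$ or in a down-pointing hole. Therefore
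\begin{equation}\label{edges}
\text{an edge of $X$ is not contained in $Y$ if and only if it is a side of some $v\in D$.}
\end{equation}
Let $C^i$ be the space of odd, $G$-invariant, real simplicial $i$-cochains on $\widetilde X$ that vanish over $Y$. Let $\delta$ be the coboundary operator.

\begin{lem}\label{exact}
The sequence $0\to C^0\to C^1\to C^2\to0$ is exact.
\end{lem}

\begin{proof}
Barycentric subdivision commutes with $G$ and with the exchange of sheets, so it does not change the cohomology of this complex. After subdivision, a copy $W$ of a wedge is a subcomplex of $\widetilde X$. Every simplex is equivalent, under $G$ and the exchange of sheets, to exactly one simplex of $W$, and it is fixed pointwise by its stabilizer. An odd invariant cochain is thus determined by its restriction to $W$. This restriction is arbitrary, except that it must vanish on the parts of the axes where $\eps=-1$. So the cohomology of our complex is $H^*(W,B;\mathbb R)$, where
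\[
B=W\cap\big(Y\cup\{\eps=-1\}\big).
\]

Choose $W$ adjacent to the lower half of $\ell$. A satellite meets no axis other than its own, since otherwise it would meet its mirror image. Hence $W$ is a convex quadrilateral with pairwise disjoint triangular notches cut into its two sides on the axes. If there is a dent, half of its base remains as an attached segment. In all cases $W$ is contractible.

The set $B$ consists of half of the south side, the segments of $\ell\cap X$ below the odd hole, and half of the boundary of each down-pointing hole on $\ell$. By (A3) these pieces join up into a single arc. So $B$ is contractible too, and $H^*(W,B;\mathbb R)=0$.
\end{proof}

Let $C^2_U\subset C^2$ consist of the cochains that vanish on the down-pointing triangles, and put $C^1_U=\delta^{-1}(C^2_U)$. By Lemma \ref{exact}, the following sequence is exact:
\begin{equation}\label{exactseq}
0\longrightarrow C^0\overset{\delta}{\longrightarrow}C^1_U\overset{\delta}{\longrightarrow}C^2_U\longrightarrow0 .
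\end{equation}

\subsection{A product of Gamma functions}\label{sub:gamma}

Call a simplex $s\not\subset Y$ of $X$ \emph{active} if its orbit supports a nonzero odd invariant cochain. A simplex with trivial stabilizer is active. A vertex on $\ell$ is active if and only if $\eps=1$ there. An edge or a triangle symmetric about $\ell$ is active if and only if $\eps=-1$ there, because the reflection reverses its orientation.

Fix an irrational number $\mu$. Let $y_i(s)$ be the minimum of the coordinate $v_i$ on $s$, and put
\[
\gamma(s):=\prod_{i=1}^3\Gamma\Big(y_i(s)+\frac{2-\mu}3\Big).
\]
This number is finite and nonzero, and it depends only on the orbit of $s$.

\begin{lem}\label{gamma}
Let $\Pi$ be the product of $|\gamma(s)|^{(-1)^{\dim s}}$ over the $G$-orbits of active simplices. Then
\[
\Pi=3^{-L}\prod_{j=0}^{L-1}|a+3j+1+\mu| .
\]
\end{lem}

\begin{proof}
Write $g(y)=|\Gamma(y+\frac{2-\mu}3)|$. For a simplex $s\not\subset Y$ symmetric about $\ell$, let $\theta(s)=1$ if $s$ is active and $\theta(s)=-1$ otherwise. Put
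\[
\Pi_1=\prod_{s\not\subset Y}g(y_1(s))^{(-1)^{\dim s}},\qquad
\Pi_2=\prod_{\substack{s\not\subset Y\\ s\text{ symmetric about }\ell}}|\gamma(s)|^{(-1)^{\dim s}\theta(s)} .
\]
The product of $g(y_1(s))$ over an orbit is $|\gamma(s)|^2$ if the orbit has six elements, and $|\gamma(s)|$ if it has three. Hence $\Pi^2=\Pi_1\Pi_2$ if $a>0$. If $a=0$, there is also the orbit $\{O\}$, and $\Pi^2=g(0)^2\,\Pi_1\Pi_2$.

\emph{The product $\Pi_1$.} Let $C$ be a closed convex lattice polygon, segment or point. For the height $y$ of a lattice line, the simplices of $C$ with $y_1(s)\ge y$ form the convex set $C\cap\{v_1\ge y\}$. Its Euler characteristic is $1$ unless it is empty. Therefore
\[
\prod_{s\subset C}g(y_1(s))^{(-1)^{\dim s}}=g\big(\max\nolimits_Cv_1\big).
\]
Let $y_N$ and $y_S$ be the heights of the north and south sides. By this formula, $H$ with its three sides in $Y$ removed contributes $1/(g(y_N)g(y_S))$.

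Consider next a hole with its horizontal side at height $p$ and the opposite vertex at height $q$. If it points down, we must remove the closed triangle, which contributes $g(p)$. If it points up, the closed triangle contributes $g(q)$, and its boundary contributes $g(q)/g(p)$ by inclusion--exclusion. So its interior, which we must remove, contributes $g(p)$ as well.

For a satellite on $\ell$, the two rotated copies have their horizontal sides at height $-q/2$. For the core, $p=-q/2=-a/3$. Both for $a>0$ and for $a=0$, we conclude that
\begin{equation}\label{Pi1}
\Pi^2=\Pi_2\cdot\frac{g(-a/3)^2}{g(y_N)\,g(y_S)}\prod\frac1{g(p)\,g(-q/2)^2},
\end{equation}
where the last product runs over the holes of positive side on $\ell$.

\emph{The product $\Pi_2$.} Consider a component of $\ell\cap X$, with sign $\eps$, running from height $y^-$ up to height $y^+$. For $y=y^-,y^-+1,\dots,y^+$, its point at height $y$ is a vertex or the midpoint of a horizontal edge. Call this simplex $s_y$, and put $h(y)=g(y_2(s_y))$. Then $|\gamma(s_y)|=g(y)h(y)^2$, and the exponent of $s_y$ in $\Pi_2$ is $\eps$.

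The unit triangle on $\ell$ between the heights $y$ and $y+1$ has exponent $-\eps$. Whichever way it points, $v_2$ and $v_3$ attain their minima over it on $s_{y+1}$. So it has $|\gamma|=g(y)h(y+1)^2$. The product over the component therefore telescopes to
\[
g(y^+)^{\eps}\cdot h(y^-)^{2\eps}.
\]
An end lying in $Y$ must be omitted. For the upper end this replaces the first factor by $h(y^+)^{-2\eps}$, and for the lower end it replaces the second factor by $g(y^-)^{-\eps}$. At a vertex of height $q$ on $\ell$ we have $h(q)=g(-q/2)$. If there is a dent, the lowest component is a single point of $Y$ and contributes $1$, which we write as $g(p)^{\eps}g(y_S)^{-\eps}$.

\emph{Cancellation.} We now group these factors with those of (\ref{Pi1}). Let $\eps'$ and $\eps''$ denote the signs of the components just above and just below a given side or hole. The two factors belonging to the north side cancel. The others combine as follows:
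\[
\begin{array}{ll}
\text{the south side:}& g(y_S)^{-1-\eps'},\\[2pt]
\text{an up-pointing hole:}& g(p)^{\eps''-1}\,g(-q/2)^{2\eps'-2},\\[2pt]
\text{a down-pointing hole:}& g(p)^{-\eps'-1}\,g(-q/2)^{-2\eps''-2}.
\end{array}
\]
By (A3), an even up-pointing hole has $\eps'=\eps''=1$, and an even down-pointing hole has $\eps'=\eps''=-1$. Both contribute $1$. The odd hole has $\eps'=1$ and $\eps''=-1$, and it contributes $g(p)^{-2}$ in either orientation. The south side contributes $g(y_S)^{-2}$ if there is no odd hole, and $1$ otherwise. Thus $\Pi=g(-a/3)/g(-a/3-L)$, and the lemma follows from $\Gamma(z+1)=z\Gamma(z)$.
\end{proof}

\subsection{A one-parameter family of complexes}\label{sub:deform}

For real $\mu$, put $\eta_i(v)=v+\mu e_i$. Define linear maps
\begin{equation}\label{complex}
F_+(V)\overset{\alpha_\mu}{\longrightarrow}F_E(D)\overset{\beta_\mu}{\longrightarrow}F_-(U)
\end{equation}
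by
\[
(\alpha_\mu f)(v)=\sum_{i=1}^3f(v-e_i)\,\eta_i(v),\qquad
(\beta_\mu\varphi)(u)=\sum_{i=1}^3\eta_i(u-e_i)\wedge\varphi(u-e_i).
\]
The second map takes values in $F_-(U)$ because reflections change the sign of the area form.

\begin{prop}\label{torsion}
We have $\dim F_+(V)=\dim F_+(D)$. Moreover, there is a constant $\kappa>0$ with the following property. For every real $\mu$, and every linear map $\pi$ from $F_E(D)$ to a Euclidean space of dimension $\dim F_+(V)$,
\begin{equation}\label{torsioneq}
\Det(\pi\alpha_\mu)=\tau(\mu)\,\Det(\pi,\beta_\mu),\qquad\text{where}\quad
\tau(\mu)=\kappa\prod_{j=0}^{L-1}|a+3j+1+\mu| .
\end{equation}
Here $(\pi,\beta_\mu)$ is the map to the orthogonal direct sum of the two targets.
\end{prop}

\begin{proof}
By continuity we may assume that $\mu$ is irrational. We show first that (\ref{complex}) is then isomorphic to (\ref{exactseq}).

Fix $v\in D$. Let $w_i=v-e_i$ be its vertices, and let $s_i$ be the side opposite to $w_i$, oriented from $w_{i+1}$ to $w_{i+2}$. Put $c_i=v_i-\mu/3$ and $\eta_i=\eta_i(v)$. From $\sum c_ie_i=v$ and $\sum c_i=-\mu$ we get
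\begin{equation}\label{eta}
c_1\eta_1+c_2\eta_2+c_3\eta_3=0,\qquad \eta_i\wedge\eta_{i+1}=-3\mu\,c_{i+2}.
\end{equation}
At the vertices of $v$, the $i$-th coordinate takes the values $v_i-\frac23$ (at $w_i$) and $v_i+\frac13$ (on $s_i$). Hence $\gamma(v)=\Gamma(c_1)\Gamma(c_2)\Gamma(c_3)$, and
\begin{equation}\label{gammalocal}
\gamma(s_i)=\gamma(v+e_i)=c_i\,\gamma(v),\qquad \gamma(w_i)=c_{i+1}c_{i+2}\,\gamma(v).
\end{equation}
Our convention orients every lattice edge, and the three sides of each unit triangle form a cycle. We orient the triangle accordingly. For $f\in F_+(V)$, $\varphi\in F_E(D)$ and $\psi\in F_-(U)$, define cochains by
\[
(\Phi^0f)(w)=\gamma(w)f(w),\qquad
(\Phi^1\varphi)(s_i)=\frac{\gamma(s_i)}{3\mu}\,\eta_i\wedge\varphi(v),\qquad
(\Phi^2\psi)(u)=\frac{\gamma(u)}{3\mu}\,\psi(u).
\]
By (\ref{edges}), the middle formula assigns exactly one value to each edge not in $Y$. A reflection reverses both our orientations and the area form, so the three cochains are $G$-invariant. From (\ref{eta}) and (\ref{gammalocal}) we obtain
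\begin{align*}
(\Phi^1\alpha_\mu f)(s_i)&=c_i\gamma(v)\big(c_{i+1}f(w_{i+2})-c_{i+2}f(w_{i+1})\big)=(\delta\Phi^0f)(s_i),\\
(\delta\Phi^1\varphi)(v)&=\frac{\gamma(v)}{3\mu}\,(c_1\eta_1+c_2\eta_2+c_3\eta_3)\wedge\varphi(v)=0&&(v\in D),\\
(\delta\Phi^1\varphi)(u)&=\frac{\gamma(u)}{3\mu}\,(\beta_\mu\varphi)(u)=(\Phi^2\beta_\mu\varphi)(u)&&(u\in U).
\end{align*}
Since $\eta_1\wedge\eta_2\ne0$, the map $\Phi^1$ sends the vectors $\varphi(v)\in E$ bijectively to the triples of values on $s_1,s_2,s_3$ with sum zero. So $\Phi^0,\Phi^1,\Phi^2$ form an isomorphism from (\ref{complex}) to (\ref{exactseq}), and (\ref{complex}) is a short exact sequence. Counting orbit by orbit gives $\dim F_E(D)=\dim F_+(D)+\dim F_-(D)$. The assertion about dimensions now follows from Lemma \ref{balance}.

Write $\pi=\pi'\Phi^1$. With respect to the splitting of $C^1_U$ into $\delta C^0$ and its orthogonal complement, the map $(\pi',\delta)$ is block triangular. So $\Det(\pi'\delta)=\tau_0\Det(\pi',\delta)$, where $\tau_0>0$ depends on neither $\pi'$ nor $\mu$. Consequently
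\begin{equation}\label{tauPhi}
\Det(\pi\alpha_\mu)=\tau_0\,\frac{\Det\Phi^0\,\Det\Phi^2}{\Det\Phi^1}\,\Det(\pi,\beta_\mu).
\end{equation}

We compute these three determinants, ignoring signs and factors independent of $\mu$. The map $\Phi^0$ contributes $\gamma(w)$ for each orbit of active vertices, and $\Phi^2$ contributes $\gamma(u)/\mu$ for each orbit of active triangles in $U$. The map $\Phi^1$ has one block for each orbit in $D$. On the triangle $v$, it sends $\eta_i$ to $\gamma(w_i)$ times the coboundary of the indicator function of $w_i$. If $v$ is on $\ell$, then $c_2=c_3$ and $\eta_1=-3c_2e_1$. There are three cases.
\begin{enumerate}
\item[(i)] The triangle $v$ is on no axis. The block has determinant
\[
\frac{\gamma(w_1)\gamma(w_2)}{\mu c_3}=\frac{\gamma(s_1)\gamma(s_2)\gamma(s_3)}{\mu\,\gamma(v)}.
\]
\item[(ii)] The triangle $v$ is on $\ell$ and $\eps(v)=1$. Then $\varphi(v)$ is a multiple of $e_1$, and the block is $\gamma(w_1)/c_2=\gamma(s_2)$. Here $v$ and $s_1$ are not active, and $s_2,s_3$ lie in one orbit.
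\item[(iii)] The triangle $v$ is on $\ell$ and $\eps(v)=-1$. Then $\varphi(v)$ is horizontal, and its image is determined by the value on $s_1$. The block is
\[
\frac{c_2\,\gamma(s_1)}{\mu}=\frac{\gamma(s_1)\gamma(s_2)}{\mu\,\gamma(v)}.
\]
\end{enumerate}
In each case the block is the product of $\gamma$ over the active orbits of sides of $v$, divided by $\mu\gamma(v)$ if $v$ is active. The numbers of active orbits in $D$ and in $U$ are $\dim F_-(D)$ and $\dim F_-(U)$. They are equal by Lemma \ref{balance}, so the powers of $\mu$ cancel. The coefficient in (\ref{tauPhi}) is therefore a constant multiple of $\Pi$, and Lemma \ref{gamma} completes the proof.
\end{proof}

\subsection{The main proof of Theorem \ref{main}}\label{sub:main}

Let $Z$ be $D$ or $U$, and note that $O\notin Z$. We split a vector-valued function into radial and angular parts by the maps
\[
\begin{aligned}
\mathrm{rad}_Z&:F_E(Z)\to F_+(Z),& (\mathrm{rad}_Z\varphi)(x)&=\langle x,\varphi(x)\rangle/|x|^2,\\
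\mathrm{ang}_Z&:F_E(Z)\to F_-(Z),& (\mathrm{ang}_Z\varphi)(x)&=x\wedge\varphi(x).
\end{aligned}
\]
The pair $(\mathrm{rad}_Z,\mathrm{ang}_Z)$ is an isometry, followed by multiplication by $1/|x|$ on $F_+(Z)$ and by $|x|$ on $F_-(Z)$. On an orbit of six points these two factors cancel. Hence
\begin{equation}\label{JZ}
J_Z:=\Det(\mathrm{rad}_Z,\mathrm{ang}_Z)=\prod_{x\in Z\cap\ell}|x|^{-\eps(x)} .
\end{equation}
Let $K':F_+(V)\to F_+(D)$ be given by the same formula (\ref{defK}) as $K$. It is square by Proposition \ref{torsion}. We apply that proposition twice.

First let $\mu=0$ and $\pi=\mathrm{rad}_D$. We have $(\alpha_0f)(v)=(K'f)(v)\,v$ and $\beta_0=K_-\circ\mathrm{ang}_D$. Thus (\ref{torsioneq}) reads
\begin{equation}\label{mu0}
\Det K'=\tau(0)\,J_D\,\Det K_- .
\end{equation}

Next let $\mu=1$ and $\pi=\mathrm{rad}_U\circ K_E$. Now $\eta_i(u-e_i)=u$, so $\beta_1=\mathrm{ang}_U\circ K_E$. Furthermore,
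\[
(K_E\,\alpha_1f)(u)=\sum_{j:\ u-e_j\in D}\ \sum_{i=1}^3f(u-e_j-e_i)\,(u+e_i-e_j).
\]
For $i\ne j$, the point $w=u-e_i-e_j$ is a vertex of $u$. If $f(w)\ne0$, then $w\notin Y$, so neither side of $u$ at $w$ lies in $Y$. By (\ref{edges}), both $u-e_i$ and $u-e_j$ belong to $D$. The terms $(i,j)$ and $(j,i)$ are then both present. They involve the same lift of $w$, and their parts $\pm(e_i-e_j)$ cancel. Therefore $(K_E\,\alpha_1f)(u)=(K_+K'f)(u)\,u$, and (\ref{torsioneq}) reads
\begin{equation}\label{mu1}
\Det K_+\,\Det K'=\tau(1)\,J_U\,\Det K_E .
\end{equation}

Substituting (\ref{mu0}) into (\ref{mu1}), and noting that $\tau(1)J_U>0$, we get
\begin{equation}\label{final}
\Det K_E=\frac{\tau(0)}{\tau(1)}\,\frac{J_D}{J_U}\,\Det K_+\,\Det K_-
=P(a,L)\prod_i|t_i|^{\chi(t_i)}\cdot\Det K_+\,\Det K_- .
\end{equation}
By Lemma \ref{balance} the exponents $\chi(t_i)$ sum to zero, so we may replace $|t_i|$ by the proportional number $d(t_i)$. By the same lemma, the coefficient in (\ref{final}) is then $\rho(R)$. This proves (\ref{goal}), and with it Theorem \ref{main}. \qed

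\section{Proofs of Theorems \ref{four}--\ref{central}}\label{sec:others}

\subsection{Proof of Theorem \ref{four}}

Distances from $O$ are measured in thirds of a row. We use the identity $P(x,i+j)=P(x,i)P(x+3i,j)$ throughout. Consider a chain of $j$ vertical lozenges along $\ell$, on which $\eps=1$, and whose nearer end is at distance $x$ from $O$. Its contribution to (\ref{defrho}) is $P(x/2,j)$ if it lies below $O$, and $1/P(x/2,j)$ if it lies above $O$.

Let $b,k\ge1$, so that $S_{n,a,b,k}$ is admissible. Suppose first that $b$ is even. Above the core there are $\nu+b$ lozenges starting at distance $2a$. Below it there are $k$ lozenges starting at distance $a$, and $\nu-k$ lozenges starting at distance $m+6k$. If $n$ is odd, there is also a down-pointing triangle with $d=2m+6\nu+2$ at the top, and an up-pointing triangle with $d=m+6\nu+2$ at the bottom. Finally, $L=n+b$. Since $P(a,n+b)/P(a,\nu+b)=P(m+3\nu,n-\nu)$, the number $\rho$ is the bracket in (\ref{four1}).

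The same expression results when the lowest hole is odd. Let its base be at distance $x$, with $j$ rows beneath it. Compared with the computation above, the factor $P(x,j)$ is missing from $P(a,L)$. Also, the $j$ triangles beneath the hole have $d=x+1,x+5,x+7,x+11,\dots$ in place of $x+2,x+4,x+8,x+10,\dots$. These two changes cancel, because
\[
\frac{(x+1)(x+7)\cdots}{(x+5)(x+11)\cdots}=P(x,j)\,\frac{(x+2)(x+8)\cdots}{(x+4)(x+10)\cdots},
\]
where each fraction has $j$ factors in all.

For the hexagon with a core of side $m$ and no satellites, the same computation gives $\rho=P(m/2,\nu)Q(n,m)$ for both parities of $m$. This is the bracket in (\ref{four1}) when $b=0$ or $k=0$. If $b=0$, then $S_{n,a,b,k}$ is this cored hexagon. If $k=0$, it becomes this cored hexagon once we remove the forced lozenges, which fill the $60^\circ$ corners between the holes symmetrically. For $n=0$ both sides of (\ref{four1}) are $1$. This proves (\ref{four1}) in all cases. The quotient of the bracket by its value at $k=0$ is
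\[
\frac{P(a/2,k)}{P(m/2,k)}=\prod_{i=1}^k\frac{(a+6i-4)(m+6i-2)}{(a+6i-2)(m+6i-4)},
\]
and Conjecture \ref{CFcon} follows.

The region $S'_{n,a,b,k}$ is admissible too. Of the $\nu+b$ lozenges above the core, the satellite covers $b/2$, starting at distance $2a+3b+6k$. If $a$ is even, there are $\nu+b/2$ lozenges below the core, starting at distance $a$. The two extra triangles for odd $n$ and the value of $L$ are as before. This gives (\ref{four2}) for even $a$, and the cancellation above extends it to odd $a$. \qed

\subsection{Proof of Theorem \ref{detthm}}

We use the description of unit triangles by monomials, as in \cite{CN}. Here $\eps\equiv1$, so odd functions on $\widetilde X$ are ordinary functions on $X$. The region is an up-pointing triangle of side $A=3n+m=a+6N$, from which the holes and three corners of side $n$ have been removed.

The up-pointing and down-pointing unit triangles of this large triangle correspond to the monomials in $x,y,z$ of degrees $A-1$ and $A-2$. The unit triangles of a removed triangle of side $s$ correspond to the multiples of one monomial of degree $A-s$. For the core this monomial is $(xyz)^{2N}$. The map $K$ is multiplication by $x+y+z$, modulo the removed monomials.

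The sets $D$ and $U$ have equally many orbits of each size, so we may compute $\Det K_\pm$ in the bases of (signed) orbit sums. Hence $\Det K_+$ is the order of the group of symmetric integer polynomials of degree $A-1$, modulo those divisible by $x+y+z$ and those supported on removed monomials. The same holds for $\Det K_-$ with antisymmetric polynomials. An infinite group corresponds to determinant zero.

Put $p=-(xy+yz+zx)$, $q=xyz$ and $\Delta=(x-y)(x-z)(y-z)$. Modulo $x+y+z$, the symmetric and antisymmetric polynomials have the bases $p^sq^t$ and $\Delta p^sq^t$. The core removes the basis elements with $t\ge2N$. In both cases, the elements of degree $A-1$ that remain are those with
\[
s=\tfrac a2+1+3i,\qquad 0\le i<N.
\]

The remaining relations are cyclic sums of polynomials that are supported on a satellite or corner on $\ell$ and are symmetric, respectively antisymmetric, in $y$ and $z$. Substituting $y+z=-x$, we see that these relations are generated by the cyclic sums of $xf$, respectively $(y-z)f$. Here $f$ runs over the down-pointing unit triangles of these satellites and this corner that are bisected by $\ell$. Up to a power of $q$, we have $f=x^{a+1+3j}$ with $j\in\mathcal J$.

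Now $x,y,z$ are the roots of $T^3-pT-q$. Expanding $T^k/(T^3-pT-q)$ at $\infty$ and at $0$ and summing the residues, we obtain for every integer $k$
\[
\sum_{\mathrm{cyc}}\frac{x^k}{(x-y)(x-z)}=\sum_{\substack{s\ge0,\ t\in\Z\\ 2s+3t=k-2}}\binom{s+t}{s}p^sq^t .
\]
The left-hand side equals $\Delta^{-1}\sum_{\mathrm{cyc}}x^k(y-z)$. Taking $k=a+1+3j$, we find that the matrix of relations for $K_-$ has entries $\binom{a/2+i+j}{a/2+3i+1}$. Also, $k$ times the left-hand side is the derivative of $x^k+y^k+z^k$ with respect to $p$. Taking $k=a+2+3j$, we find that the matrix of relations for $K_+$ has entries
\[
\frac{a+2+3j}{\frac a2+1+3i}\binom{\frac a2+i+j}{\frac a2+3i}.
\]
The theorem now follows from Lemma \ref{kast}. \qed

\subsection{Proof of Theorem \ref{vertical}}

Again $\eps\equiv1$. The unit triangles of $R$ on $\ell$ pair up into vertical lozenges, and every tiling symmetric about $\ell$ contains these lozenges. So such tilings correspond to the tilings of the part of $R$ to the left of them. The adjacency matrix of that part is the matrix of $K$ on the functions that change sign under reflection in $\ell$. All the holes are even, so by (\ref{parity}) the terms of its determinant have a common sign. Thus $\M_{|}(R)=\Det K_-\,\Det K_E$. The same argument applied to one wedge gives $\M_{r,|}(R)=\Det K_-$. It remains to apply (\ref{goal}) and Lemma \ref{kast}. \qed

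\subsection{Proof of Theorem \ref{central}}

Set $\eps=1$ on the upper half of $\ell$ and $\eps=-1$ on the lower half. The gluing of Subsection \ref{sub:cover} now produces the restriction to $X$ of the double cover of the plane branched at $O$. We add the vertex $O$ to $Y$. We treat it as a down-pointing hole with $p=q=0$, which plays the role of the odd hole.

We check that the proof of (\ref{final}) still applies. We have $|D|=|U|$ by central symmetry. The triangles on $\ell$ pair up into lozenges on which $\eps$ is constant, so $\sum_i\chi(t_i)=0$ and $F(D)\cong F(U)$. Property (\ref{edges}) is unchanged. In Lemma \ref{exact}, the set $B$ is an arc starting at $O$. In Lemma \ref{gamma}, we have $\Pi^2=\Pi_1\Pi_2$, and removing $O$ divides $\Pi_1$ by $g(0)$. So (\ref{Pi1}) holds with $a=0$ and with $O$ counted among the holes, and the cancellation gives $\Pi=1$. Proposition \ref{torsion} and (\ref{final}) therefore hold with $L=0$.

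The lozenge with label $i\in\mathcal I$ and its image under the half-turn each contribute $(6i-2)/(6i-4)$ to (\ref{final}). By (\ref{split}),
\[
\Det K=(\Det K_+\,\Det K_-)^3\prod_{i\in\mathcal I}\left(\frac{3i-1}{3i-2}\right)^4 .
\]
It remains to show that
\begin{equation}\label{squares}
\Det K=\M_\odot(R)^2,\qquad \Det K_+\,\Det K_-=\M_{r,\odot}(R)^2 .
\end{equation}

The half-turn lifts to a map $\iota$ of $\widetilde X$ whose square exchanges the sheets, and which commutes with the rotation in $G$. Define $A:F(D)\to F(D)$ by $(Af)(x)=(Kf)(\iota x)$. The map $\iota$ preserves adjacency, and $\iota^2=-1$ on odd functions. Hence $A$ is skew-symmetric. It is a signed adjacency matrix of the quotient of the dual graph of $R$ by the half-turn. Its restriction to rotation-invariant functions is a signed adjacency matrix of the quotient by the $60^\circ$ rotation, with the loop around $O$ omitted. The left-hand sides in (\ref{squares}) are the squares of the Pfaffians of these two matrices. The terms of the Pfaffians correspond to the tilings counted by $\M_\odot$ and $\M_{r,\odot}$.

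Consider two perfect matchings of either quotient that differ along a single cycle, of length $2j$. Their Pfaffian terms are equal if and only if the product of the matrix entries around the cycle is $-1$. A simple cycle winds at most once around the image of $O$. If it did wind once, its lift to $R$ would join a unit triangle to its rotation by $180^\circ$ or $60^\circ$. That triangle has the opposite orientation, which is impossible for a path of even length.

So the cycle lifts to a simple cycle in $R$ that does not surround $O$, and further to a closed path in $\widetilde X$. Each entry of $A$ corresponds to one step of this path together with one application of $\iota$. The product of the entries is therefore the sign by which $\iota^{2j}$ acts, namely $(-1)^j$. The lifted cycle encloses only even holes and unit triangles matched among themselves, so $j$ is odd by (\ref{parity}). Hence all terms of each Pfaffian are equal, which proves (\ref{squares}). \qed

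\section{Concluding Remarks}\label{sec:remarks}

The proof shows that the cube law and the product formulas for four holes have separate sources. The cube law rests on a topological fact: one sixth of the region is contractible, and the set $B$ of Lemma \ref{exact} is a single arc. The number of satellites plays no part in this. It matters only for the evaluation of $\M_r$.

Condition (A3) allows two more families with four holes, in which the satellites point down: an even core with odd satellites, and an odd core with even satellites. Theorem \ref{main} reduces their enumeration to that of their cyclically symmetric tilings. We have not determined whether the latter are counted by product formulas.

Finally, for the regular hexagons without holes, the numbers $\rho(R)\M_r(R)$ are $1,2,7,42,\dots$, the numbers of alternating sign matrices. It would be interesting to find objects of a similar kind that are counted by $\rho(R)\M_r(R)$ for every admissible region, and to prove the cube law bijectively.

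\end{document}
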